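\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vv}{\mathsf v}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Gabor singularities for nonlinear Schr\"odinger equations]{The sharp range of propagation of the Gabor wave front set for nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semilinear Schr\"odinger equations in dimension $d\ge2$, with a Hamiltonian homogeneous of degree two and strongly convex in the momentum. For solutions in the Shubin--Sobolev space $Q^s$, $s>d/2$, the Gabor wave front set of order $r$ is shown to follow the linear flow for $r<2s+2-d/2$, two orders beyond the known range. For polynomial nonlinearities of degree $p$ we also treat every subcritical $s\le d/2$, where the range is $r<ps+2-(p-1)d/2$. Both thresholds are optimal. On rays that begin or end over $x=0$, a condition at the reflected point is needed when $r>s+2$.
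\end{abstract}

\subjclass[2020]{35A18, 35A21, 35Q55, 42B37}
\keywords{Nonlinear Schr\"odinger equation, Gabor wave front set, short-time Fourier transform, trilinear restriction}
\maketitle

\section{Introduction}

Cordero, Nicola and Rodino proved in \cite{CNR} that Gabor wave front sets of finite order follow the Hamiltonian flow even when the Schr\"odinger operator contains a non-smooth potential. They indicated nonlinear equations as a goal of that analysis. There the potential is as singular as the solution itself, so one expects linear propagation up to a certain order, and new singularities above it. The results available so far concern bounded solutions and stop at the order given by paralinearization. In this paper we find the order at which linear propagation actually ends, for all subcritical regularities.

We now describe the setting. Consider
\begin{equation}\label{NLS}
i\partial_tu=Au+F(u),\qquad t\in[0,T],\quad x\in\R^d,\quad d\ge2 .
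\end{equation}
Here $A=a^w(x,D)$, $D=-i\partial_x$, is the Weyl operator of a real symbol $a\in C^\infty(\R^{2d})$. For large $z=(x,\xi)$ this symbol coincides with a function $a_2\in C^\infty(\R^{2d}\setminus0)$, positively homogeneous of degree $2$. We assume
\begin{equation}\label{H}
\partial_\xi^2a_2(z)\ \text{ is positive definite for every } z\ne0 .
\end{equation}
Examples are the free particle, all harmonic oscillators, attractive or repulsive, and constant magnetic fields. We write $\chi_t$ for the flow of $\dot x=\partial_\xi a_2$, $\dot\xi=-\partial_xa_2$.

Solutions will belong to $Q^s=H^s\cap\la x\ra^{-s}L^2$, which is the modulation space $M^2_s$ of \cite{CNR}. The function $F:\mathbb C\to\mathbb C$ is smooth in the real sense, with $F(u)=O(|u|^3)$ at the origin. We consider two cases.
\begin{itemize}
\item[(a)] $s>d/2$. Then we put $p=3$ and
\[r_*=2s+2-d/2.\]
\item[(b)] $F$ is a polynomial in $u,\bar u$ of degree $p\ge3$, and $s_c<s\le d/2$, where $s_c=d/2-2/(p-1)$ is the scaling exponent. Then we put
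\[r_*=ps+2-(p-1)d/2.\]
\end{itemize}
A \emph{solution} is a function $u\in C([0,T];Q^s)\cap L^{p-1}([0,T];L^\infty)$ satisfying \eqref{NLS}. The Cauchy problem is locally well posed in this class, see Subsection \ref{cauchy}. No smallness or sign condition is imposed.

Let $V_g$ be the short-time Fourier transform. The following set is $WF^{2,r}_G$ in the notation of \cite{CNR}, and it does not depend on the window $g$.

\begin{definition}
Let $f\in L^2(\R^d)$ and $z_0\ne0$. We write $z_0\notin WF^r(f)$ if $\la z\ra^rV_gf(z)$ is square integrable in a conic neighborhood of $z_0$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{T1}
Let $u$ be a solution of \eqref{NLS} and let $r<r_*$. Let $z_0\ne0$, $z_t=\chi_t(z_0)$, and assume:
\begin{itemize}
\item[(R)] if $t\in\{0,T\}$ and $z_t$ has the form $(0,\xi)$, then $(0,-\xi)\notin WF^{r-2}(u(t))$.
\end{itemize}
Then
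\[
z_0\in WF^r(u(0))\iff z_T\in WF^r(u(T)).
\]
In particular, if $r<r_*$ and $r\le s+2$, then
\begin{equation}\label{ident}
WF^r(u(T))=\chi_T\big(WF^r(u(0))\big).
\end{equation}
\end{theorem}

Condition (R) is void if the two endpoints lie off $\{x=0\}$, and nothing is assumed at intermediate times. It holds automatically for $r\le s+2$, since then $WF^{r-2}(u(t))=\emptyset$. In case (b) we have $r_*\le s+2$, so \eqref{ident} holds for all $r<r_*$.

Neither restriction in Theorem \ref{T1} can be removed, even for small data with a single singular ray.

\begin{theorem}\label{T2}
Let $A=-\Delta$ and $F(u)=\pm|u|^{p-1}u$ with $p\ge3$ odd. Let $s>s_c$, $0<t_0<T$, and let $\omega\in\R^d$ be a unit vector. There are solutions on $[0,T]$, arbitrarily small in $Q^s$, such that
\[
WF^r(u(0))\subset\Gamma:=\R_+(-2t_0\omega,\omega)\quad\text{for every } r,
\]
and which have the following properties.
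\begin{itemize}
\item[(i)] For every $r>r_*$ and every unit vector $\omega'\perp\omega$, the set $WF^r(u(T))$ contains $(2(T-t_0)\omega',\omega')$.
\item[(ii)] For every $r>s+2$, the set $WF^r(u(t_0))$ contains $(0,-\omega)$.
\end{itemize}
\end{theorem}

Here $\chi_t(x,\xi)=(x+2t\xi,\xi)$, so none of these points lies on the image of $\Gamma$. The endpoint $r=r_*$ is left open, as is the case $d=1$, where the resonances are different.

As a simple example, take the Gross--Pitaevskii equation
\[
i\partial_tu=-\Delta u+|x|^2u\pm|u|^2u
\]
with data in the energy space $Q^1$. The solution need not be bounded. Nevertheless its singularities of order $r$ rotate in phase space exactly as for the linear oscillator, for $r<3$ if $d=2$ and for $r<2$ if $d=3$.

Let us compare with earlier work. The Gabor wave front set goes back to H\"ormander \cite{H}, and we refer to \cite{CNR} for the linear literature. For semilinear wave equations, propagation up to an order close to $2s$ is due to Rauch \cite{Ra} and Bony \cite{Bo}. Beals \cite{Be} went up to an order close to $3s$ and discovered the self-spreading of singularities. Theorems \ref{T1} and \ref{T2} are Schr\"odinger counterparts of his results. A local version of Rauch's theorem for Schr\"odinger equations was given by Sakurai \cite{Sa}.

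The results closest to ours are those of Szeftel \cite{Sz}, Nicola and Rodino \cite{NR}, and Abe and Kato \cite{AK}. All three work in the range
\[
s>d/2,\qquad r<2s-d/2 .
\]
The papers \cite{Sz,AK} deal with microlocal smoothing for the free Hamiltonian. The paper \cite{NR} deals with $WF^r$, for more general $a$ and $F$ than ours: it needs neither \eqref{H} nor the vanishing of $F$ to third order. In \cite{AK} regularity is assumed along two opposite rays when $F$ involves both $u$ and $\bar u$. The arXiv version of \cite{NR} has no hypothesis of this kind; Theorem \ref{T2}(ii) shows that one is needed there when $s+2<r<2s-d/2$.

The proof is by duality. We linearize the equation around a regularization of $u$, and test against a solution of the adjoint equation concentrated along the ray. The main error is an interaction of three fast waves with a slow one. Homogeneity and convexity force three resonant waves to be transversal, so the trilinear restriction theorem of Bennett, Carbery and Tao \cite{BCT} applies in small space-time cells. The Gabor matrix estimate of \cite{CNR} then allows us to sum over the cells.

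Some of these tools have a history in dispersive equations. Transversality of three resonant waves was exploited in \cite{BHHT}, and trilinear restriction is applied to a quadratic Schr\"odinger equation in \cite{BBC}. Frequency dependent time intervals are used as in \cite{BGT}, and the regularization of the data is that of Bona and Smith \cite{BS}.

The paper is organized as follows. Section \ref{S2} collects preliminaries. Section \ref{S3} contains the trilinear estimate for the unperturbed equation. In Section \ref{S4} we study the linearized equation and the nonlinear remainder. In Section \ref{S5} we prove Theorem \ref{T1}, and give three examples which together prove Theorem \ref{T2}.

\medskip
\textbf{Notation.} We write $\la f,h\ra=\int f\bar h$, $\check z=(x,-\xi)$ for $z=(x,\xi)$, and $L^qX$ for $L^q_t(X)$. The derivatives $F',F'',\dots$ are real multilinear maps, so that $F'(u)h=\partial F(u)h+\bar\partial F(u)\bar h$. The symbol $f^\sharp$ stands for either $f$ or $\bar f$. The symbols $\lesssim$ and $\asymp$ have their usual meaning.

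\section{Preliminaries}\label{S2}

\subsection{The short-time Fourier transform}
Put $\pi(z)f(y)=e^{i\xi\cdot(y-x/2)}f(y-x)$ and $V_gf(z)=\la f,\pi(z)g\ra$. We take for $g$ a real Gaussian, normalized so that $V_g$ is an isometry on $L^2$. Then
\[
f=V_g^*V_gf=\int V_gf(z)\,\pi(z)g\,dz,\qquad \|f\|_{Q^\sigma}\asymp\|\la z\ra^\sigma V_gf\|_2,
\]
and $\pi(z)^{-1}b^w\pi(z)=b(z+\cdot)^w$ for any symbol $b$. If all derivatives of $b$ are $O(\la z\ra^l)$, then $b^w$ maps $Q^{\sigma+l}$ to $Q^\sigma$. See \cite{G,Sh} for these facts.

Fix a real $\theta\in C_c^\infty(\R^d)$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Set
\[
\Pi_\lambda=\theta(x/\lambda)\theta(D/\lambda),\qquad P_m=\theta(D/m)-\theta(2D/m).
\]
For $l\ge0$ we have $\|\Pi_\lambda\|_{Q^\sigma\to Q^{\sigma+l}}\lesssim\lambda^l$ and $\|1-\Pi_\lambda\|_{Q^{\sigma+l}\to Q^\sigma}\lesssim\lambda^{-l}$. Moreover $\Pi_\lambda$ is uniformly bounded on $L^\infty$.

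\subsection{The linear propagator}
The flow $\chi_t$ is homogeneous of degree one, bi-Lipschitz and measure preserving. The unitary group $U(t)=e^{-itA}$ satisfies the Gabor matrix estimate of \cite[Section 3]{CNR}, namely
\[
|\la U(t)\pi(\zeta)g,\pi(z)g\ra|\lesssim_L\la z-\chi_t\zeta\ra^{-L}
\]
for every $L$ and bounded $t$. Equivalently,
\begin{equation}\label{packet}
U(t)\pi(\zeta)g=\pi(\chi_t\zeta)g_{t,\zeta},\quad\text{with $g_{t,\zeta}$ in a bounded subset of $\cS$.}
\end{equation}
In particular $U(t)$ is bounded on every $Q^\sigma$. On a compact time interval we use the norm
\[
\|y\|_{Y^\sigma}=\|y\|_{L^\infty Q^\sigma}+\|(i\partial_t-A)y\|_{L^1Q^\sigma}.
\]
By Duhamel's formula, $y\in Y^\sigma$ is a superposition of truncated free waves $1_{t\ge t'}U(t)h$, in which the total mass of $\|h\|_{Q^\sigma}$ is $O(\|y\|_{Y^\sigma})$.

\begin{lemma}\label{Str}
If $2\le q<\infty$ and $\sigma>d/2-2/q$, then $\|y\|_{L^qL^\infty}\lesssim\|y\|_{Y^\sigma}$.
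\end{lemma}

\begin{proof}
Let $\Psi_m=\psi(\cdot/m)^w$ with $\psi\in C_c^\infty(\R^{2d}\setminus0)$. The dilation $x=mX$ turns $U(t)\Psi_m^*$ into a microlocalized semiclassical propagator of $a_2$, with parameter $m^{-2}$. By \eqref{H}, the semiclassical dispersive estimate \cite[Section 4]{KTZ} applies. It gives
\[
\|\Psi_mU(t)\Psi_m^*\|_{L^1\to L^\infty}\lesssim(m^{-2}+|t|)^{-d/2}
\]
for $|t|$ less than a constant independent of $m$. The $TT^*$ argument and Young's inequality then yield
\[
\|\Psi_mU(t)h\|_{L^qL^\infty}\lesssim m^{d/2-2/q}(\log m)\|h\|_2 .
\]
By \eqref{packet}, only the part of $V_gh$ in $|\zeta|\gtrsim m$ contributes, up to $O(m^{-\infty})$. Sum over dyadic $m$ and use the superposition above.
\end{proof}

\subsection{The Cauchy problem}\label{cauchy}
For $\sigma\ge0$, Moser's inequality gives
\begin{equation}\label{moser}
\|F(f)\|_{Q^\sigma}\lesssim(\|f\|_\infty^2+\|f\|_\infty^{p-1})\|f\|_{Q^\sigma}.
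\end{equation}
In case (a) the constant depends on a bound for $\|f\|_\infty$. Lemma \ref{Str} applies with $\sigma=s$ and some $q>p-1$. Hence the usual contraction argument gives local well-posedness in $Y^s$, with continuous dependence on the data and persistence of higher regularity. For polynomial $F$ the solution map is real analytic.

From now on we fix a solution $u$. We extend it to a compact interval $J$ containing $[0,T]$ in its interior, so that $u\in Y^s(J)$.

\begin{lemma}\label{approx}
For large $\mu$, the solution $u^\mu$ with datum $\Pi_\mu u(0)$ exists on $J$. For $0\le\sigma\le s$, $j\ge0$ and all large $k$ it satisfies
\[
\|u-u^\mu\|_{Y^\sigma}\lesssim\mu^{\sigma-s},\qquad\|\partial_t^ju^\mu\|_{L^\infty Q^k}\lesssim\mu^{k+2j-s}.
\]
\end{lemma}

\begin{proof}
By continuous dependence, $u^\mu$ exists on $J$ and is bounded in $Y^s$. Gronwall's lemma gives the first estimate for $\sigma=0$, and interpolation gives the other values of $\sigma$. Gronwall's lemma and \eqref{moser} give the second estimate for $j=0$ and $k\ge s$.

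Choose $k_0>d/2$ with $k_0\ge s$ and $(p-1)(k_0-s)<2$; in case (a) take $k_0=s$. Suppose the second estimate holds up to order $j$, for all $k\ge k_0$. Then $\|\partial_t^lu^\mu\|_\infty\lesssim\mu^{2l+k_0-s}$ for $l\le j$. The chain rule and the tame product estimate give $\|\partial_t^jF(u^\mu)\|_{Q^k}\lesssim\mu^{k+2j+2-s}$, and the equation gives the estimate of order $j+1$.
\end{proof}

\subsection{The trilinear restriction theorem}
We use the following result of \cite[Section 5]{BCT}; see also \cite[Theorem 1.2]{Bej}.

\begin{theorem}\label{BCT}
Let $\Sigma_1,\Sigma_2,\Sigma_3$ be bounded pieces of smooth hypersurfaces in $\R^n$, $n\ge3$. Suppose their unit normals satisfy $|n_1\wedge n_2\wedge n_3|\ge\nu>0$ at all triples of points. If $\widehat G_j$ is supported in the $\delta$-neighborhood of $\Sigma_j$, $0<\delta<1$, then for every $\eta>0$
\[
\|G_1G_2G_3\|_{L^1(\R^n)}\lesssim\delta^{3/2-\eta}\prod_j\|G_j\|_2 .
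\]
The constant depends only on $n,\eta,\nu$, the diameters, and bounds for finitely many derivatives of the parametrizations.
\end{theorem}

The references state this for extension operators on balls of radius $\delta^{-1}$. The form above follows in the standard way. One foliates each neighborhood by translates of $\Sigma_j$, localizes to the balls by cutoffs with Fourier support of size $\delta$, and sums using $\ell^2\subset\ell^3$.

\subsection{Scales and regularizations}\label{scales}
Fix a small $\eta>0$ and let $N\to\infty$. Put
\[
\lambda=N^{1-\eta},\qquad\lambda'=N^{1-2\eta},\qquad\mu=N^{1-3\eta},\qquad\Lambda=N\lambda .
\]
Let $B=1$ in case (a) and $B=N^{d/2-s+\eta}$ in case (b). In exponents, $C$ denotes constants depending only on $d,p,s$. For small $\eta$ we have
\begin{equation}\label{B}
B^{p-1}\le\lambda^2,\qquad B^{p-2}N^{d/2-2-2s}\le N^{-r_*+C\eta}.
\end{equation}

We also use a large integer $K$, chosen after $\eta$. A quantity is \emph{negligible} if it is $O(N^{-L})$, where $L$ can be made arbitrarily large by increasing $K$. Implicit constants may depend on $\eta$, $K$ and $u$, but not on $N$.

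A family $h=h_N$ is \emph{concentrated at} $z=z_N$ if $\|\pi(z)^{-1}h\|_{Q^k}\lesssim_k\lambda^k$ for every $k\ge0$. In that case $V_gh$ is negligible outside the ball $B(z,\lambda N^{\eta/2})$, and
\begin{equation}\label{pair}
|\la f,h\ra|\lesssim[f]_z:=\big\|\la(\cdot-z)/\lambda\ra^{-K}V_gf\big\|_2 .
\end{equation}

Let $\rho\in C_c^\infty(-1,1)$ have integral $1$ and vanishing moments of orders $1,\dots,K-1$. Write $\rho_\Lambda(t)=\Lambda\rho(\Lambda t)$. On $[0,T]$ define
\[
S=\rho_{\Lambda}*_t\Pi_\lambda,\qquad S'=\rho_{N\lambda'}*_t\Pi_{\lambda'},\qquad\tilde u=Su,\qquad\tilde u'=S'u .
\]
Then $\tilde u$ is supported in $|x|\le2\lambda$. By Bernstein's inequality and Lemma \ref{Str},
\begin{equation}\label{ut}
\|\partial_t^j\partial_x^\alpha\tilde u\|_\infty\lesssim B\Lambda^j\lambda^{|\alpha|},\qquad
\|\partial_x^\alpha\tilde u\|_{L^qL^\infty}\lesssim\lambda^{|\alpha|}\quad(2\le q\le p-1).
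\end{equation}
The same holds for $\tilde u'$, with $\lambda'$ and $N\lambda'$ in place of $\lambda$ and $\Lambda$.

\section{Unperturbed Schr\"odinger equations: three-wave interactions}\label{S3}

We begin with two facts of classical mechanics. The function $a_2$ has a Lipschitz gradient. By \eqref{H} and Euler's identity, $a_2(0,\xi)\asymp|\xi|^2$ and
\begin{equation}\label{mono}
(\partial_\xi a_2(x,\xi)-\partial_\xi a_2(x,\xi'))\cdot(\xi-\xi')\gtrsim|\xi-\xi'|^2 .
\end{equation}

\begin{lemma}[Resonance implies transversality]\label{trans}
Let $0<m\le M$, $|\xi_1|\asymp|\xi_2|\asymp M$, $|\xi_3|\asymp m$ and $\epsilon_j=\pm1$. Put $b=a_2(x,\cdot)$ and $\vv_j=\nabla b(\xi_j)$. Suppose that
\[
|x|\le\delta m,\qquad\Big|\sum_j\epsilon_j\xi_j\Big|\le\delta m,\qquad\Big|\sum_j\epsilon_jb(\xi_j)\Big|\le\delta mM .
\]
If $\delta$ is small enough, then
\begin{equation}\label{wedge}
|\vv_1-\vv_2|\lesssim m,\qquad|(\vv_1-\vv_2)\wedge(\vv_1-\vv_3)|\gtrsim mM .
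\end{equation}
\end{lemma}

\begin{proof}
By homogeneity take $M=1$. Argue by contradiction along a sequence with $\delta\to0$.

Suppose first that $m\to0$. Since $b(\xi_1),b(\xi_2)\asymp1$ and $b(\xi_3)=O(m^2)$, we must have $\epsilon_1=-\epsilon_2$. Thus $|\xi_1-\xi_2|\asymp m$ and $b(\xi_1)-b(\xi_2)=o(m)$. Let $e$ be the unit vector in the direction of $\xi_1-\xi_2$. Taylor's formula gives $e\cdot\vv_1=o(1)$, while $|\vv_1|\asymp1$ and $\vv_3=o(1)$. By \eqref{mono}, $e\cdot(\vv_1-\vv_2)\asymp|\vv_1-\vv_2|\asymp m$. These facts imply \eqref{wedge}.

Otherwise, pass to a limit in which $x=0$, the $\xi_j$ are non-zero, both sums vanish, and the $\vv_j$ are collinear. Since $b>0$, the signs are not all equal. After relabeling,
\[
\xi_3=\xi_1+\xi_2,\qquad b(\xi_3)=b(\xi_1)+b(\xi_2).
\]
Write $\vv_j=\vv_3+l_je$ and $c_j=e\cdot\xi_j$ for $j=1,2$. Euler's identity $2b(\xi_j)=\vv_j\cdot\xi_j$ gives $l_1c_1+l_2c_2=0$, hence $l_1l_2c_1c_2\le0$. But \eqref{mono}, applied to $(\xi_1,\xi_3)$ and to $(\xi_2,\xi_3)$, gives $l_1c_2<0$ and $l_2c_1<0$. This is a contradiction.
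\end{proof}

\begin{lemma}\label{count}
Let $1\le R=o(M)$, and let $(x,\xi)(t)$ and $(x',\xi')(t)$ be two trajectories of $\chi_t$. There are $O(R)$ times $t\in J\cap M^{-1}\Z$ at which $|x-x'|\le2R$ and $|\xi-\xi'|\gtrsim M$.
\end{lemma}

\begin{proof}
Let $t_1$ be such a time and put $D=|\xi-\xi'|(t_1)$. By \eqref{mono}, $|\dot x-\dot x'|(t_1)\gtrsim D$. The two trajectories remain at distance $O(D)$ on $J$. The acceleration $\ddot x$ is a Lipschitz function of $(x,\xi)$, so $|\ddot x-\ddot x'|\lesssim D$. Hence $|x-x'|(t)\ge cD|t-t_1|-2R$ for $|t-t_1|\le c$, with a fixed $c>0$. In this interval all the times in question lie within $O(R/M)$ of $t_1$.
\end{proof}

\begin{proposition}\label{tri}
Let $\gamma$ be a smooth function on $[0,T]\times\R^d$ with
\[
|\gamma|\lesssim B^{p-3}|\tilde u'|,\qquad|\partial_t^j\partial_x^\alpha\gamma|\lesssim B^{p-2}(N\lambda')^j\lambda'^{|\alpha|}.
\]
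Fix $K_0$. Let $m_1,m_2,m_3\in[\lambda,N^{K_0}]$, with at least one of them comparable to $N$. Then
\[
\Big|\int_0^T\!\!\int\gamma\prod_{j=1}^3(P_{m_j}y_j)^\sharp\,dx\,dt\Big|\lesssim B^{p-2}N^{d/2-2+C\eta}\prod_{j=1}^3\|y_j\|_{Y^0}.
\]
\end{proposition}

\begin{proof}
Relabel so that $m=m_3$ is the smallest frequency, and let $M$ be the largest. Then $\lambda\le m\lesssim N\lesssim M$. Put $R=N^\eta$. All the parameters, and the number of terms in each sum below, are bounded by fixed powers of $N$. So negligible errors may be discarded.

\smallskip
\emph{Step 1: free waves.} By superposition we may assume that $y_j=U(t)h_j$ with $\|h_j\|_2=1$, and that the time integral is over an interval $I\subset[0,T]$. Replace $1_I$ by a smooth function $\kappa$, supported in $I$, with $\kappa^{(j)}=O((N\lambda')^j)$ and $\|1_I-\kappa\|_1\lesssim(N\lambda')^{-1}$. By Bernstein's inequality for the third factor, the error is
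\[
O\big((N\lambda')^{-1}B^{p-2}m^{d/2}\big),
\]
which is acceptable.

\smallskip
\emph{Step 2: cells.} Take a smooth partition of unity
\[
1=\sum_Q\vartheta(M(t-t_Q),x-x_Q),\qquad Q=(t_Q,x_Q)\in M^{-1}\Z\times\Z^d,
\]
with $\vartheta$ compactly supported. Let $\gamma_Q$ be the corresponding piece of $\kappa\gamma$. Only cells with $|x_Q|\lesssim\lambda'$ occur.

Fix $Q$ and put $b=a_2(x_Q,\cdot)$. Partition frequency space into cubes $q$ of side $c_0m$, where $c_0$ is a small constant. For each cube $q$ meeting $\{m_j/4\le|\xi|\le4m_j\}$ define
\[
E_q=\chi_{t_Q}^{-1}\big(B(x_Q,R)\times q\big),\qquad\nu_j(Q,q)=\int_{E_q}|V_gh_j|^2,
\]
and
\[
g_{j,q}=\vartheta_1(M(t-t_Q))\,P_{m_j}U(t)V_g^*(1_{E_q}V_gh_j).
\]
Here $\vartheta_1\in C_c^\infty(\R)$ equals $1$ on the time projection of the support of $\vartheta$. In a time $O(1/M)$, a point of modulus $O(M)$ moves by $O(1)$. So \eqref{packet} shows that $P_{m_j}y_j=\sum_qg_{j,q}$ on the support of $\gamma_Q$, up to a negligible error. Clearly
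\begin{equation}\label{gj}
\|g_{j,q}\|_{L^2(\R^{1+d})}\lesssim M^{-1/2}\nu_j(Q,q)^{1/2}.
\end{equation}

Use the space-time characters $e^{i(x\cdot\xi-t\tau)}$. We claim that the Fourier transform of $g_{j,q}$ is negligible outside
\[
\Sigma_q=\{(\tau,\xi):\ \xi\in2q,\ |\tau-b(\xi)|\lesssim MR\}.
\]
Indeed, let $\zeta\in E_q$. Then $|\zeta|\lesssim M$, and
\[
\|(i\partial_t-a_2(\zeta))^kU(t)\pi(\zeta)g\|_2=\|(A-a_2(\zeta))^k\pi(\zeta)g\|_2\lesssim_kM^k .
\]
So the time frequency of this packet, after multiplication by $\vartheta_1$, is within $MR$ of $a_2(\zeta)=a_2(\chi_{t_Q}\zeta)$. By \eqref{packet}, its space frequency is within $R$ of the $\xi$ component of $\chi_{t_Q}\zeta$. Since $|\nabla a_2|\lesssim M$ in this region, the claim follows.

We replace $g_{j,q}$ by its Fourier projection on $\Sigma_q$, which preserves \eqref{gj}. Likewise we truncate the Fourier transform of $\gamma_Q$ smoothly to
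\[
|\xi|\lesssim\lambda'N^{\eta/2}=o(m),\qquad|\tau|\lesssim(N\lambda'+M)N^{\eta/2}=o(mM).
\]
This has a negligible cost and increases $\|\gamma_Q\|_\infty$ by at most a constant factor.

\smallskip
\emph{Step 3: resonant triples.} Call $(q_1,q_2,q_3)$ \emph{resonant} if the integral of $\gamma_Q\prod g_{j,q_j}^\sharp$ does not vanish for reasons of Fourier support. For such a triple there are $\xi_j\in2q_j$ and signs with
\[
\sum\epsilon_j\xi_j=o(m),\qquad\sum\epsilon_jb(\xi_j)=o(mM).
\]
Hence $m_1\asymp m_2\asymp M$. Since $|x_Q|=o(m)$, Lemma \ref{trans} applies. If $c_0$ is small, \eqref{wedge} then holds for all $\xi_j\in3q_j$. It also implies $|\vv_2-\vv_3|\gtrsim M$, so that
\begin{equation}\label{sep}
\operatorname{dist}(q_2,q_3)\gtrsim M .
\end{equation}
There are $O(1)$ cubes $q_3$. Each $q_1$, and each $q_2$, belongs to $O(1)$ resonant triples.

\smallskip
\emph{Step 4: the estimate in one cell.} Fix a resonant triple, and let $\vv_0$ be the value of $\nabla b$ at the center of $q_1$. Make the linear change of variables
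\[
\xi=m\xi',\qquad\tau=m^2\tau'+m\,\vv_0\cdot\xi',
\]
whose Jacobian is $m^{d+2}$. On $\{\xi\in3q_j\}$ consider the functions
\[
f_j=\frac{\tau-b(\xi)}{m^2}\quad(j=1,2),\qquad f_3=\frac{\tau-b(\xi)}{mM}.
\]
Their gradients in $(\tau',\xi')$ are
\[
\Big(1,\frac{\vv_0-\vv_1}m\Big),\qquad\Big(1,\frac{\vv_0-\vv_2}m\Big),\qquad\Big(\frac mM,\frac{\vv_0-\vv_3}M\Big).
\]
By \eqref{wedge} these vectors have size $\asymp1$, and so does their wedge product. The higher derivatives of the $f_j$ are bounded, by homogeneity. So the level sets of the $f_j$ satisfy the hypotheses of Theorem \ref{BCT}, uniformly.

For $j=1,2$ we have $|f_j|\lesssim RM/m^2$ on $\Sigma_{q_j}$. We cut this set into $O(RM/m)$ layers of thickness $1/m$, each of diameter $O(1)$. On $\Sigma_{q_3}$ we have $|f_3|\lesssim R/m$. We cut it into $O(R)$ layers of thickness $1/m$, and each layer into $O(M/m)$ pieces of diameter $O(1)$.

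Each $g_{j,q_j}$ is thereby split into $O(RM/m)$ orthogonal parts. Theorem \ref{BCT} with $\delta\asymp1/m$, the Cauchy--Schwarz inequality and \eqref{gj} give
\begin{align*}
\Big\|\prod_jg_{j,q_j}\Big\|_1&\lesssim m^{\frac{d+2}2}\,m^{-\frac32+\eta}\Big(\frac{RM}m\Big)^{\frac32}\prod_j\|g_{j,q_j}\|_2\\
&\lesssim N^{d/2-2+C\eta}\prod_j\nu_j(Q,q_j)^{1/2}.
\end{align*}
Put $\nu_1(Q)=\sum_q\nu_1(Q,q)$, and let $\nu_{23}(Q)$ be the sum of $\nu_2(Q,q_2)\nu_3(Q,q_3)$ over the pairs satisfying \eqref{sep}. By Step 3 and the Cauchy--Schwarz inequality, the cell $Q$ contributes at most a constant times
\begin{equation}\label{cell}
N^{d/2-2+C\eta}\,\|\gamma_Q\|_\infty\,\nu_1(Q)^{1/2}\,\nu_{23}(Q)^{1/2}.
\end{equation}

\smallskip
\emph{Step 5: summation.} The sum $\sum_Q\nu_{23}(Q)$ is the integral of $|V_gh_2(\zeta)|^2|V_gh_3(\zeta')|^2$ against a counting function. This function counts cells at which the two trajectories are within $R$ of $x_Q$ and have momenta at distance $\gtrsim M$. Lemma \ref{count} gives
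\[
\sum_Q\nu_{23}(Q)\lesssim R^{d+1}.
\]
By the Cauchy--Schwarz inequality it remains to show that
\begin{equation}\label{last}
\sum_Q\|\gamma_Q\|_\infty^2\,\nu_1(Q)\lesssim B^{2(p-2)}N^{C\eta}.
\end{equation}

We use $|\gamma|\lesssim B^{p-3}|\tilde u'|$, and write $u\in Y^s$ as a superposition of truncated free waves. By Minkowski's inequality, we may replace $\|\gamma_Q\|_\infty$ by $B^{p-3}H_Q$, where
\[
H_Q=\sup\{|\theta(D/\lambda')U(t)h(x)|:\ |t-t_Q|\lesssim1/N,\ |x-x_Q|\lesssim1\}
\]
and $\|h\|_{Q^s}=1$. By \eqref{packet}, only the packets with $\zeta$ in
\[
E_Q=\chi_{t_Q}^{-1}\big(B(x_Q,R)\times B(0,4\lambda')\big)
\]
contribute to $H_Q$. Therefore, up to a negligible term,
\[
H_Q^2\lesssim\int_{E_Q}\la\zeta\ra^{-2s}d\zeta\int_{E_Q}\la\zeta\ra^{2s}|V_gh|^2d\zeta\lesssim R^dB^2\int_{E_Q}\la\zeta\ra^{2s}|V_gh|^2d\zeta .
\]
The momenta here are $O(\lambda')$, whereas those counted by $\nu_1(Q)$ have size $\asymp M$. A second application of Lemma \ref{count} gives \eqref{last}.
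\end{proof}

\section{Schr\"odinger equations with linearized perturbations}\label{S4}

Let $W_1,W_2$ be smooth functions on $[0,T]\times\R^d$, supported in $|x|\le2\lambda$. Assume that, for some $\beta\in[1,\lambda^2]$,
\begin{equation}\label{W}
\|\partial_t^j\partial_x^\alpha W_i\|_\infty\lesssim\beta\Lambda^j\lambda^{|\alpha|},\qquad\|\partial_x^\alpha W_i\|_{L^1L^\infty}\lesssim\lambda^{|\alpha|}.
\end{equation}
Define
\[
Lv=(i\partial_t-A)v-\overline{W_1}v+W_2\bar v .
\]
If $i\partial_ty=Ay+G$, a direct computation gives
\begin{equation}\label{dual}
\frac d{dt}\re\la y,v\ra=\im\la G-W_1y-W_2\bar y,v\ra-\im\la y,Lv\ra .
\end{equation}
The term $W_2\bar v$ reverses momenta. The next result shows that the reversed wave is smaller by a factor $\beta N^{-2}$, and that it does not propagate away from the support of $W_2$.

\begin{proposition}\label{adj}
Let $z(t)=(x(t),\xi(t))$ be a trajectory with $|z(T)|\asymp N$. Let $h$ be concentrated at $z(T)$, and let $\varepsilon>0$ be small. There is $v=v_++v_-$ such that $Lv$ is negligible in $L^\infty L^2$, $\|v\|_{Y^0}\lesssim1$, and, uniformly in $t\in[0,T]$:
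\begin{itemize}
\item[(i)] $v_+(t)$ is concentrated at $z(t)$, and $v_+(T)=h$;
\item[(ii)] $\beta^{-1}N^2v_-(t)$ is concentrated at $\check z(t)$, and vanishes if $|x(t)|\ge2\varepsilon N$;
\item[(iii)] if $x(T)=0$, then in $L^2$
\[
v_-(T)=\frac{W_2(T)\,\bar h}{a(z(T))+a(\check z(T))}+O(\beta N^{-2-\eta}).
\]
\end{itemize}
\end{proposition}

\begin{proof}
We look for $v_+=\pi(z(t))\phi$ and $v_-=\overline{\pi(z(t))\psi}$. Let $Z$ denote the phase space variable in the moving frame. Hamilton's equations and Euler's identity give
\[
i\partial_t\,\pi(z(t))=\pi(z(t))\big(a(z(t))+\nabla a(z(t))\cdot Z\big)^w .
\]
Put $\check a(z)=a(\check z)$, so that $\overline{Af}=\check a^w\bar f$. Define
\begin{align*}
W_{i,t}&=W_i(t,x(t)+\cdot),\qquad\Omega(t)=a(z(t))+\check a(z(t)),\\
A_t&=\big(a(z(t)+Z)-a(z(t))-\nabla a(z(t))\cdot Z\big)^w,\\
E_t&=i\partial_t+\big(\nabla a(z(t))\cdot Z+\check a(z(t)+Z)-\check a(z(t))\big)^w+W_{1,t}.
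\end{align*}
Then $Lv=\pi(z(t))e_++\overline{\pi(z(t))e_-}$, where
\[
e_+=(i\partial_t-A_t-\overline{W_{1,t}})\phi+W_{2,t}\psi,\qquad e_-=\overline{W_{2,t}}\,\phi-(\Omega+E_t)\psi .
\]

Let $\cC$ be the class of families $\phi$ with $\|\partial_t^j\phi\|_{L^\infty Q^k}\lesssim_{j,k}\Lambda^j\lambda^k$ for all $j,k\ge0$. Every time derivative of $z(t)$ is $O(N)$. By Taylor's formula, the $j$-th time derivative of the symbol of $A_t$ is $O(N^j\la Z\ra^2)$, together with its $Z$ derivatives. The same holds for the Taylor remainder of $\check a$. Using \eqref{W} we obtain
\begin{equation}\label{maps}
A_t\,\cC\subset\lambda^2\cC,\qquad W_{i,t}\,\cC\subset\beta\,\cC,\qquad E_t\,\cC\subset\Lambda\,\cC .
\end{equation}

We first treat $e_-$. On the support of $\kappa(t)=\theta(x(t)/\varepsilon N)$ we have $\Omega\asymp N^2$, because $a_2(0,\xi)\asymp|\xi|^2$. Where $\kappa\ne1$, the function $W_{2,t}$ is supported at distance $\gtrsim N$ from the origin. So $(1-\kappa)\overline{W_{2,t}}\phi$ is negligible for $\phi\in\cC$. Define
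\[
\mathcal G\phi=\sum_{n<K}(-\Omega^{-1}E_t)^n\,\Omega^{-1}\kappa\,\overline{W_{2,t}}\,\phi .
\]
By \eqref{maps}, each factor $\Omega^{-1}E_t$ gains $\Lambda N^{-2}=N^{-\eta}$. Hence $\mathcal G\cC\subset\beta N^{-2}\cC$, and $e_-$ is negligible if $\psi=\mathcal G\phi$.

Next consider the problem
\begin{equation}\label{mov}
(i\partial_t-A_t-\overline{W_{1,t}})\phi=f,\qquad\phi(T)=\phi_T .
\end{equation}
Assume that $f\in\Lambda\cC$ and $\|f\|_{L^1Q^k}+\|\phi_T\|_{Q^k}\lesssim_k\lambda^k$ for all $k$. We claim that $\phi\in\cC$.

The propagator of $A_t$ is $\pi(z(t))^{-1}U(t-t')\pi(z(t'))$. By \eqref{packet}, its Gabor matrix decays rapidly off the graph of a uniformly bi-Lipschitz map which fixes the origin. So it is bounded on each $Q^k$, uniformly in $N$. In the norm $\sum_{l\le k}\lambda^{-l}\|\cdot\|_{Q^l}$, multiplication by $\overline{W_{1,t}}$ has an operator norm whose time integral is bounded, by \eqref{W}. Gronwall's lemma gives $\|\phi\|_{L^\infty Q^k}\lesssim\lambda^k$. The time derivatives are then estimated inductively from \eqref{mov} and \eqref{maps}. This proves the claim.

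Let $\phi_0$ solve \eqref{mov} with $f=0$ and $\phi_T=\pi(z(T))^{-1}h$. Let $\phi_{n+1}$ solve it with $f=-W_{2,t}\mathcal G\phi_n$ and $\phi_T=0$. Since $\beta N^{-2}\le N^{-2\eta}$, the claim and \eqref{W} give $\phi_n\in N^{-2n\eta}\cC$. Take $\phi=\sum_{n<K}\phi_n$ and $\psi=\mathcal G\phi$. Then $e_+$ and $e_-$ are negligible, and (i)--(iii) hold. The bound in $Y^0$ follows from the equation and \eqref{W}.
\end{proof}

We apply this with
\[
W_1=\partial F(\tilde u),\qquad W_2=\bar\partial F(\tilde u),\qquad\beta=B^{p-1}.
\]
Condition \eqref{W} follows from \eqref{B} and \eqref{ut}, since $F'$ vanishes to second order at $0$.

\begin{proposition}\label{rem}
With this choice, the function $v$ of Proposition \ref{adj} satisfies
\[
\Big|\int_0^T\la F(u)-F'(\tilde u)u,v\ra\,dt\Big|\lesssim N^{-r_*+C\eta}.
\]
\end{proposition}

\begin{proof}
Put $w=u-\tilde u$, $w'=u-\tilde u'$ and $y=u-u^\mu$. We have $\mu/\lambda'=N^{-\eta}$ and $\mu^2/(N\lambda')\le N^{-\eta}$. So Lemma \ref{approx} and the moment conditions on $\rho$ show that $(1-S)u^\mu$ and $(1-S')u^\mu$ are negligible in $L^\infty(L^2\cap L^\infty)$. Thus, up to negligible terms, $w=(1-S)y$ and $w'=(1-S')y$.

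The operators $S$, $S'$, $\Pi_\lambda$ and $\theta(D/\lambda)$ are bounded on $L^\infty L^2$ and on $L^qL^\infty$. By Lemmas \ref{Str} and \ref{approx}, each of $f=y,w,w'$ satisfies
\begin{equation}\label{ww}
\|f\|_{L^\infty L^2}\lesssim N^{-s+C\eta},\qquad\|f\|_{L^qL^\infty}\lesssim N^{d/2-2/q-s+C\eta}\quad(2\le q\le p-1).
\end{equation}

Expand $F$ at $\tilde u$, and replace $\tilde u$ by $\tilde u'$ in the quadratic term. Since $\tilde u-\tilde u'=w'-w$, we get
\[
F(u)-F'(\tilde u)u=\big[F(\tilde u)-F'(\tilde u)\tilde u\big]+\tfrac12F''(\tilde u')(w,w)+\mathcal E,
\]
where
\[
|\mathcal E|\lesssim\sum_{j=3}^pB^{p-j}(|w|+|w'|)^j .
\]
We estimate the three terms separately.

\smallskip
\emph{The bracket.} By \eqref{ut}, it is concentrated at the origin, up to a fixed power of $N$. Its pairing with $v$ is therefore negligible.

\smallskip
\emph{The term $\mathcal E$.} In the $j$-th summand, put $j-1$ factors in $L^{j-1}L^\infty$. Put the remaining factor and $v$ in $L^\infty L^2$. By \eqref{ww} the contribution is
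\[
\lesssim B^{p-j}N^{(j-1)(d/2-s)-2-s+C\eta}\lesssim N^{-r_*+C\eta}.
\]

\smallskip
\emph{The quadratic term.} It is a sum of terms $\gamma\,w^\sharp w^\sharp$, where $\gamma$ is a second derivative of $F$ evaluated at $\tilde u'$. Since $F''(0)=0$, the function $\gamma$ satisfies the hypotheses of Proposition \ref{tri}. On its support $\theta(x/\lambda)=1$, so there
\[
(1-S)y=y_>+w_0,\qquad y_>=(1-\theta(D/\lambda))y,\qquad w_0=\Pi_\lambda(y-\rho_\Lambda*y).
\]

The function $w_0$ has large time frequency but is localized to $|z|\lesssim\lambda$, and this makes it small. Write $i\partial_ty=Ay+G$, where $\|G\|_{L^1L^2}\lesssim\mu^{-s}$ by Lemma \ref{approx}. The moment conditions give $\delta_0-\rho=\varrho^{(K)}$, where $\varrho$ is compactly supported and has $K-1$ bounded derivatives. Computing $\partial_t^Ky$ from the equation, we find
\[
w_0=\Lambda^{-K}\varrho_\Lambda*\Pi_\lambda(-iA)^Ky-i\sum_{k<K}\Lambda^{-1-k}(\varrho^{(K-1-k)})_\Lambda*\Pi_\lambda(-iA)^kG .
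\]
Now $\|\Pi_\lambda A^k\|_{L^2\to L^2}\lesssim\lambda^{2k}$ and $\lambda^2/\Lambda=N^{-\eta}$. Young's inequality gives
\[
\|w_0\|_{L^2L^2}\lesssim N^{-K\eta}+\Lambda^{-1/2}\mu^{-s}\lesssim N^{-1-s+C\eta}.
\]
Hence, by \eqref{ww}, the terms containing $w_0$ contribute at most a constant times
\[
\|\gamma\|_\infty\|w_0\|_{L^2L^2}\|y\|_{L^2L^\infty}\|v\|_{L^\infty L^2}\lesssim B^{p-2}N^{d/2-2-2s+C\eta}.
\]

There remains the integral of $\gamma\,y_>^\sharp y_>^\sharp\bar v$. On the support of $\gamma$, Proposition \ref{adj} allows us to replace $v$ by a sum of $O(1)$ terms $P_mv$ with $m\asymp N$. Write $y_>=\sum P_my$, with $m=2\lambda,4\lambda,\dots$. The part of $y_>$ with $m>N^{K_0}$ is $O(N^{-K_0s})$ in $L^\infty L^2$. Since $s>0$, its contribution is $O(N^{-r_*})$ if $K_0$ is large.

The other $O(\log^2N)$ terms are estimated by Proposition \ref{tri}, with $\|y\|_{Y^0}\lesssim\mu^{-s}$ and $\|v\|_{Y^0}\lesssim1$. They contribute $O(B^{p-2}N^{d/2-2-2s+C\eta})$ as well. We conclude by \eqref{B}.
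\end{proof}

\section{Propagation of singularities}\label{S5}

\begin{proof}[Proof of Theorem \ref{T1}]
Assume $z_0\notin WF^r(u(0))$. We prove that $z_T\notin WF^r(u(T))$; the converse follows by exchanging the two endpoints.

Let $\mathcal T$ be the set of $t\in\{0,T\}$ for which $z_t\in\{x=0\}$. Take a narrow conic neighborhood $\Gamma'$ of $z_T$. For $\zeta\in\Gamma'$ with $N\le|\zeta|\le2N$, put $z(t)=\chi_{t-T}\zeta$. If $\Gamma'$ and $\varepsilon$ are small enough, Proposition \ref{adj}(ii) gives $v_-(t)=0$ for $t\in\{0,T\}\setminus\mathcal T$.

Let $h=V_g^*H$, where $H$ is supported in $B(\zeta,\lambda)$ and $\|H\|_2\le1$. Then $h$ is concentrated at $\zeta$. Integrate \eqref{dual} with $y=u$, and use Propositions \ref{adj} and \ref{rem} and \eqref{pair}. Taking the supremum over $H$, we obtain
\begin{equation}\label{main}
\|V_gu(T)\|_{L^2(B(\zeta,\lambda))}\lesssim[u(0)]_{z(0)}+\frac{B^{p-1}}{N^2}\sum_{t\in\mathcal T}[u(t)]_{\check z(t)}+N^{-r_*+C\eta}.
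\end{equation}

Square this and sum over a maximal $\lambda$-separated set of points $\zeta$. There are $O(N^{2d\eta})$ of them. Since the flow is bi-Lipschitz, the squared weights defining $[\,\cdot\,]_{z(0)}$ have a bounded sum. This sum is negligible outside a set of the form $\Gamma''\cap\{|z|\asymp N\}$, where $\Gamma''$ is a small conic neighborhood of $z_0$. The same holds for $[\,\cdot\,]_{\check z(t)}$, with $\check z_t$ in place of $z_0$.

Now multiply by $N^{2r}$ and sum over dyadic $N$. The first term of \eqref{main} gives a finite sum, because $z_0\notin WF^r(u(0))$. The last term gives a finite sum if $\eta$ is small, because $r<r_*$. In case (a) we have $B=1$, and the middle term gives a finite sum by (R). In case (b) the middle term is $O(B^{p-1}N^{-2-s})=O(N^{-r_*+C\eta})$. Hence $\la z\ra^rV_gu(T)\in L^2(\Gamma')$.
\end{proof}

We record a consequence for local regularity. It extends the microlocal smoothing theorem of \cite{Sz} to unbounded solutions.

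\begin{corollary}
Let $A=-\Delta$, $r<r_*$ and $0<r\le s+2$. Suppose that $\la x\ra^ru(0)$ is square integrable in an open cone containing $-\xi_0\ne0$. Then $u(t)$ is microlocally in $H^r$ at $(x_0,\xi_0)$, for all $x_0\in\R^d$ and $t\in(0,T]$.
\end{corollary}

\begin{proof}
The hypothesis gives $(-2t\xi_0,\xi_0)\notin WF^r(u(0))$. By \eqref{ident}, $(0,\xi_0)\notin WF^r(u(t))$. Use the definition with a compactly supported window $g_1$ such that $g_1(0)\ne0$. For almost every $x$ near $x_0$, the Fourier transform of $\overline{g_1(\cdot-x)}\,u(t)$, multiplied by $\la\xi\ra^r$, is then square integrable in a cone around $\xi_0$.
\end{proof}

We turn to Theorem \ref{T2}. For the rest of the paper $A=-\Delta$ and $F(u)=\pm|u|^{p-1}u$, and $p$ always denotes this power. Let $\mathcal U_t$ be the map $u(0)\mapsto u(t)$.

Let $\Gamma_n$ be the conic neighborhood of $\Gamma$ of aperture $1/n$. Consider the Fr\'echet space defined by the norms
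\[
\|f\|_n=\|f\|_{Q^s}+\|\la z\ra^nV_gf\|_{L^2(\R^{2d}\setminus\Gamma_n)},\qquad n\ge1,
\]
and let $X$ be the closure of $\cS$ in it. Every $f\in X$ has $WF^r(f)\subset\Gamma$ for all $r$. Let $X_0$ be the set of $f\in X$ with $\|f\|_{Q^s}<\delta_0$. For small $\delta_0$ the solutions with data in $X_0$ exist on $[0,T]$. Moreover $X_0$ is a Baire space.

\begin{lemma}\label{baire}
Fix $t$, $r>0$ and $z_*\ne0$. Suppose that the set of $f\in X_0$ with $z_*\notin WF^r(\mathcal U_tf)$ is not meagre. Then there are a non-zero $\varphi\in X_0\cap\cS$, and conic neighborhoods $\Gamma'$ of $\Gamma$ and $\Gamma''$ of $z_*$, with the following property for every $\eta>0$.

Let $f_1,\dots,f_k$ be concentrated at points of $\Gamma'$, and let $h$ be concentrated at a point of $\Gamma''$, all these points having modulus $\asymp N$. Then
\begin{equation}\label{upper}
|\la D^k\mathcal U_t(\varphi)(f_1,\dots,f_k),h\ra|\lesssim N^{ks-r+\eta}.
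\end{equation}
\end{lemma}

\begin{proof}
The set in question is a countable union of sets of the form
\[
\{f\in X_0:\ \|\la z\ra^rV_g\,\mathcal U_tf\|_{L^2(\Gamma_*)}\le C_*\},
\]
with $\Gamma_*$ a conic neighborhood of $z_*$. These sets are closed in $X_0$, by Fatou's lemma. So one of them contains a ball $\{\|f-\varphi\|_n<\delta\}$, and we may take $\varphi\in\cS\setminus0$.

Let $\Gamma'=\Gamma_{2n}$, and let $\Gamma''$ be a strictly smaller cone than $\Gamma_*$. Then $\|f_j\|_n\lesssim N^s$. Consider
\[
H(\alpha)=\Big\la\mathcal U_t\Big(\varphi+N^{-s}\sum_j\alpha_jf_j\Big),h\Big\ra
\]
on a small fixed ball of $\R^k$. There $H=O(N^{-r})$. Since $\mathcal U_t$ is analytic on $Q^s$, the derivatives of $H$ up to any given order $l$ are bounded uniformly in $N$, after shrinking the ball. By interpolation, the derivatives of order $k$ are $O(N^{-r(1-k/l)})$. Taking $l$ large gives \eqref{upper}.
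\end{proof}

The three examples below contradict \eqref{upper}. In each of them $\Phi(t)=\mathcal U_t\varphi$. This is a smooth function of $t$ with values in $\cS$, and $\Phi(t_0)\ne0$ by uniqueness. The first derivative of $\mathcal U_t$ at $\varphi$ is given by the linearized equation
\begin{equation}\label{lin}
i\partial_tw=-\Delta w+F'(\Phi)w .
\end{equation}

\medskip
\textit{Example 1.} \textbf{The reflected singularity.}
Take $t=t_0$, $z_*=(0,-\omega)$ and $k=1$. Let $W=\bar\partial F(\Phi(t_0))$, which is not identically zero. Let $w^0$ be the free wave with $w^0(t_0)=e^{iN\omega\cdot x}Wg$, and let $w$ solve \eqref{lin} with $w(0)=f_1:=w^0(0)$. The wave $w^0$ crosses the region occupied by $\Phi$ at speed $2N$, so that $\|F'(\Phi)w^0\|_{L^1L^2}\lesssim N^{-1}$. Hence $w=w^0+O(N^{-1})$ in $L^\infty L^2$.

Apply Proposition \ref{adj} on $[0,t_0]$, with $h=e^{-iN\omega\cdot x}g$ and $\beta=1$. For $W_1,W_2$ take $\partial F(\Phi)$ and $\bar\partial F(\Phi)$ multiplied by $\theta(x/\lambda)$; this cutoff has a negligible effect. The function $v(0)=v_+(0)$ is concentrated at $N(2t_0\omega,-\omega)$, and $w(0)$ at the opposite point. So by \eqref{dual}, $\re\la w(t_0),v(t_0)\ra$ is negligible. By Proposition \ref{adj}(iii),
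\[
\re\la w(t_0),h\ra=-\frac{\|Wg\|_2^2+o(1)}{2N^2}.
\]
This contradicts \eqref{upper} if $r>s+2$ and $\eta$ is small.

\medskip
In the next two examples $t=T$ and $z_*=(2(T-t_0)\omega',\omega')$. We use Gaussian beams focusing at a point $(t_0,x_0)$:
\[
w^\xi=\lambda^{d/2}e^{iN\xi\cdot(x-x_0)-iN^2|\xi|^2(t-t_0)}\,G\big(\lambda^2(t-t_0),\lambda(x-x_0-2N\xi(t-t_0))\big),
\]
where $G(\tau,Y)=(1+2i\tau)^{-d/2}\exp\big(-|Y|^2/(2+4i\tau)\big)$. These are free waves, and $w^\xi(t)$ is concentrated at $(x_0+2N\xi(t-t_0),N\xi)$. Take
\[
\xi_1=\ell\omega+\omega',\qquad\xi_2=\ell\omega,\qquad\xi_3=\sigma\omega,\qquad\xi=\xi_1-\xi_2+\xi_3=\omega'+\sigma\omega .
\]
Then $|\xi|^2=|\xi_1|^2-|\xi_2|^2+|\xi_3|^2$.

Fix $\ell$ large and $\sigma\ge0$ small, and let $x_0=o(N)$. Then $w^{\xi_1}(0)$ and $w^{\xi_2}(0)$ are concentrated at points of $\Gamma'$, and so is $w^{\xi_3}(0)$ if $\sigma>0$. Also $w^\xi(T)$ is concentrated at a point of $\Gamma''$.

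We shall integrate products of $k+1$ such beams and their conjugates. Use the variables $Y=\lambda(x-x_0)$ and $\tau=\lambda N(t-t_0)$. For $|\tau|\le N/\lambda$ the product of the amplitudes has an integrable Gaussian majorant, because the velocities are not all equal. For larger $|\tau|$ the beams are separated, and the product is negligible. By dominated convergence, if the phases cancel, the integral equals
\begin{equation}\label{size}
(c+o(1))\,\lambda^{(k-1)d/2-1}N^{-1},\qquad c>0 .
\end{equation}
If the spatial frequencies do not cancel, the integral is of smaller order, by the Riemann--Lebesgue lemma.

\medskip
\textit{Example 2.} \textbf{Two fast waves and the background.}
Take $k=2$ and $\sigma=0$, and fix $x_0$ with $\Phi(t_0,x_0)\ne0$. Let $w_1,w_2$ solve \eqref{lin} with data $f_j=w^{\xi_j}(0)$. Let $v$ solve $Lv=0$, with $W_1=\partial F(\Phi)$, $W_2=\bar\partial F(\Phi)$ and $v(T)=h=\alpha w^\xi(T)$, where $|\alpha|=1$. By \eqref{dual},
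\begin{equation}\label{second}
\re\la D^2\mathcal U_T(\varphi)(f_1,f_2),h\ra=\im\int_0^T\la F''(\Phi)(w_1,w_2),v\ra\,dt .
\end{equation}

As in Example 1, the functions $w_1,w_2,v$ differ from the corresponding beams by $O(N^{-1})$ in $L^\infty L^2$. The differences are $O(N^d)$ in $L^\infty H^d$. By the Gagliardo--Nirenberg inequality they are therefore $O(N^{d/2-1/2})$ in $L^\infty$. The beams are $O(1)$ in $L^\infty L^2$ and $O(N^{d/2-2+2\eta})$ in $L^1L^\infty$. So replacing all three functions by beams changes \eqref{second} by
\[
O(N^{d/2-3+2\eta}+N^{d/2-5/2}).
\]

The only term in which the spatial frequencies cancel is $\partial\bar\partial F(\Phi)\,w^{\xi_1}\overline{w^{\xi_2}}\,\overline{\alpha w^\xi}$. Its time frequencies cancel too, and $\partial\bar\partial F(\Phi(t_0,x_0))\ne0$. By \eqref{size}, for a suitable $\alpha$ the quantity \eqref{second} is $\gtrsim N^{d/2-2-C\eta}$. This contradicts \eqref{upper} if $r>2s+2-d/2$ and $\eta$ is small.

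\medskip
\textit{Example 3.} \textbf{Interaction of $p$ fast waves.}
Take $k=p$ and $\sigma>0$, with
\[
f_1=w^{\xi_1}(0),\qquad f_2=w^{\xi_2}(0),\qquad f_3=\dots=f_p=w^{\xi_3}(0),\qquad h=\alpha w^\xi(T).
\]
Put $x_0=N^{1-\eta/2}e$, where the unit vector $e$ is parallel to none of $\xi_1,\xi_2,\xi_3,\xi$. The beams have width $O(\lambda)$, and their centers stay at distance $\gtrsim N^{1-\eta/2}$ from the origin. So their products with $\Phi$ are negligible in every $H^l$. Up to negligible errors, the beams therefore solve \eqref{lin} and the adjoint equation.

Since $F^{(j)}(0)=0$ for $j<p$, induction shows that the derivatives of $\mathcal U_t$ of orders $2,\dots,p-1$ in the directions $f_j$ are negligible. Hence, up to a negligible error,
\[
\re\la D^p\mathcal U_T(\varphi)(f_1,\dots,f_p),h\ra=\im\int_0^T\la F^{(p)}(w^{\xi_1},w^{\xi_2},w^{\xi_3},\dots,w^{\xi_3}),\alpha w^\xi\ra\,dt .
\]
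As $\ell>\sigma$, the terms of $F^{(p)}$ with spatial frequency $N\xi$ add up to a non-zero multiple of $w^{\xi_1}\overline{w^{\xi_2}}|w^{\xi_3}|^{p-3}w^{\xi_3}$. The time frequencies again cancel. By \eqref{size}, for a suitable $\alpha$ the integral is $\gtrsim N^{(p-1)d/2-2-C\eta}$. This contradicts \eqref{upper} if $r>ps+2-(p-1)d/2$ and $\eta$ is small.

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $r>r_*$ and $\omega'$. By Lemma \ref{baire}, together with Example 2 if $s>d/2$ and Example 3 if $s\le d/2$, the data in $X_0$ for which (i) fails form a meagre set. By Example 1, the same holds for (ii) and each $r>s+2$. Let $r$ range over the rationals and $\omega'$ over a countable dense set. Wave front sets are closed and increase with $r$, so (i) and (ii) hold in full on a residual subset of $X_0$. Finally, $\delta_0$ can be taken arbitrarily small.
\end{proof}

\end{document}
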